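\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fiber orders characterize the nonseparable Hilbert ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Keller type in uncountable weight. Among the
Eberlein compact convex sets of weight $\kappa\geq\omega_2$, the weak
unit ball of $\ell_2(\kappa)$ is characterized, up to homeomorphism,
by the linearity of its fiber orders and a nondegeneracy condition.
This fails in weight $\omega_1$. A second characterization holds in
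every uncountable weight.
\end{abstract}

\maketitle

\section{Introduction and main results}

By Keller's theorem, all infinite-dimensional metrizable compact convex
subsets of locally convex spaces are homeomorphic. For an uncountable
cardinal $\kappa$, on the other hand, the weakly compact convex subsets
of $\ell_2(\kappa)$ fall into $2^\kappa$ topological types
\cite{number}, and the balls of two equivalent norms need not be weakly
homeomorphic \cite{ball}. This paper answers the first question that
arises in this situation: which compact convex sets are homeomorphic to
the weak unit ball of $\ell_2(\kappa)$? As usual, we identify this ball
with
$$B(\kappa)=\Big\{x\in\R^\kappa:\sum_{i<\kappa}|x_i|\leq1\Big\}.$$

The answer is given in terms of an invariant of Avil\'es and Kalenda
\cite{AK}. If $p:L'\To L$ is a continuous surjection and $z,z'$ belong
to $p^{-1}(x)$, write $z\leq z'$ when the image of each neighborhood of
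$z$ contains the image of some neighborhood of $z'$. The ordered set
associated to this preorder is the \emph{fiber order}
$\mathbb{O}_x(p)$. A family of metrizable quotients $p_L:K\To L$ of a
compact space $K$ is a \emph{cofinal $\sigma$-semilattice} if it is
closed under suprema of countable subfamilies and every metrizable
quotient factors through one of its members. By Shchepin's spectral
theorem \cite[Theorem 2.1]{AK}, two such families intersect in a third
one. The \emph{$\sigma$-typical surjection} of $K$ has a property if,
in some cofinal $\sigma$-semilattice, all the projections $p:L'\To L$
with $L<L'$ have it.

Fiber orders were introduced to tell spaces apart. Those of $B(\kappa)$
are linear, and so are those of its positive part, which led to the
question whether these two sets are homeomorphic
\cite[Question 2]{AK}. Avil\'es \cite{relatives} recently showed that
they are. He proved by an explicit construction that all nontrivial
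intersections of $B(\kappa)$ with coordinate bands are homeomorphic to
$B(\kappa)$, and that so is $B(\kappa)\times[0,1]^\omega$, solving
problems from \cite{problems}. Our main result says that the invariant
itself forces the existence of a homeomorphism.

\begin{thm}\label{main}
A compact convex set $K$ of weight $\kappa\geq\omega_2$ is homeomorphic
to $B(\kappa)$ if and only if it is an Eberlein compact and its
$\sigma$-typical surjection $p:L'\To L$ satisfies, for every $x\in L$:
\begin{itemize}
\item[(a)] $\mathbb{O}_x(p)$ is linearly ordered;
\item[(b)] if $p^{-1}(x)$ is a singleton, then so is $p_L^{-1}(x)$.
\end{itemize}
\end{thm}

No symmetry or product structure is assumed, and every weakly compact
convex set is Eberlein. None of the three conditions can be omitted
(Section~\ref{examples}). The restriction on the weight cannot be
omitted either.

\begin{thm}\label{omega1}
There is an equivalent norm on $\ell_2(\omega_1)$ whose weak unit ball
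satisfies {\rm(a)} and {\rm(b)} but is not homeomorphic to
$B(\omega_1)$.
\end{thm}

What this example lacks is a function that behaves as $1-\sum|x_i|$
does on the ball. We call such a function a \emph{budget}
(Definition~\ref{budget}). It gives a characterization in all weights.

\begin{thm}\label{budgetthm}
A compact convex set of uncountable weight $\kappa$ is homeomorphic to
$B(\kappa)$ if and only if it admits a budget.
\end{thm}

For many Banach spaces, condition (b) is automatic.

\begin{cor}\label{reflexive}
The weak unit ball of a strictly convex reflexive space of density
$\kappa\geq\omega_2$ is homeomorphic to $B(\kappa)$ if and only if its
$\sigma$-typical surjection has linear fiber orders.
\end{cor}

It is shown in \cite{AK} that the powers of $B(\kappa)$ admit few
decompositions as products. We can now identify convex factors.

\begin{cor}\label{roots}
Let $K$ be a compact convex set and $\kappa\geq\omega_2$. If
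$K^n\approx B(\kappa)^n$ for some $n\geq1$, or if
$K\times Z\approx B(\kappa)$ for some metrizable compact $Z$, then
$K\approx B(\kappa)$.
\end{cor}

The following special case of Theorem~\ref{budgetthm} contains the
nonmetrizable results of \cite{relatives}.

\begin{cor}\label{sums}
Let $\kappa$ be uncountable. For $i<\kappa$, let $Q_i$ be a metrizable
compact convex set and $\rho_i:Q_i\To[0,\infty)$ a lower semicontinuous
convex function. Suppose that $\min\rho_0<1$ and that, for $i>0$, $Q_i$
has more than one point and $\rho_i$ has exactly one zero. Then
$$\Big\{y\in\prod_{i<\kappa}Q_i:\sum_{i<\kappa}\rho_i(y_i)\leq1\Big\}
\approx B(\kappa).$$
This applies to the weak$^*$ dual ball of any $c_0$-sum or
$\ell_p$-sum, $1<p<\infty$, of $\kappa$ nonzero separable Banach
spaces. It also applies to the space of probability measures on the
one-point compactification of a topological sum of $\kappa$ nonempty
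second countable locally compact spaces.
\end{cor}

The proof has two independent halves. Sections~\ref{keller}
and~\ref{homeo} turn a budget into a homeomorphism. The transfinite
scheme is that of Shchepin's characterization of Tychonoff cubes
\cite{Shchepin}, and each step is a parametric version of Keller's
theorem that preserves a discontinuous function. Here we use Keller's
passage to strictly convex sets and Kadec's coordinates (see
\cite{BP}), together with Brown's approximation of inverse limits
\cite{Brown}. Norm-preserving homeomorphisms between particular
metrizable balls were obtained in \cite{DvM,relatives}, and their
relevance for $B(\kappa)$ was pointed out in \cite{problems}.

Section~\ref{linear} produces a budget from (a) and (b). The Vietoris
limits of fibers, which are related to the fiber convergence of
\cite{automatic}, form chains. We show that when $\kappa\geq\omega_2$
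these chains carry an associative operation, which can be turned into
the addition of real numbers. This step resembles Debreu's derivation
of additive utility from an order \cite{Debreu}.

\section{Coordinates and budgets}

Throughout, $K$ is a compact convex set of uncountable weight $\kappa$
in a locally convex space. Families of compact sets carry the Vietoris
topology, and $\|\cdot\|$ is the $\ell_1$-norm. For an upper
semicontinuous function $s:X\To[0,1]$ on a compact space, we consider
the compact spaces
\begin{align*}
\widehat X&=\{(x,t):x\in X,\ 0\leq t\leq s(x)\},\\
X\rtimes B(I)&=\{(x,y)\in X\times\R^I:\|y\|\leq s(x)\}.
\end{align*}

A \emph{coordinate system} is an affine embedding
$K\subset[-1,1]^\Gamma$, with $|\Gamma|=\kappa$, in which every point
has countable support. It is \emph{strict} if for each
$\gamma\in\Gamma$ there are two points of $K$ that differ exactly at
$\gamma$.

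\begin{lem}\label{coordinates}
If $K$ is Eberlein, then it has a strict coordinate system.
\end{lem}

Proof: Let $E$ be the space of continuous affine functions on $K$ that
vanish at a fixed point. It is a subspace of the weakly compactly
generated space $C(K)$, so it is weakly Lindel\"of determined.
Therefore it has a Markushevich basis
$(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$, with $e_\gamma$ of norm one,
such that every functional vanishes on all but countably many
$e_\gamma$ \cite[Theorem 5.37]{HMVZ}. The $e_\gamma$ form a coordinate
system. Extending $e_\gamma^*$ to a measure and taking barycenters, we
see that it is a multiple of the difference of two evaluations. Hence
the system is strict.$\qed$

\medskip

Fix a coordinate system. For $A\subset\Gamma$, let $p_A$ be the
projection to the coordinates in $A$, and let $K_A=p_A(K)$. We write
$F_A(x)$ for the fiber in $K$ of a point $x\in K_A$, and
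$F_A(z)=F_A(p_Az)$ when $z$ has further coordinates. Compact sets of
countably supported points are Corson compacta. Thus they are
Fr\'echet-Urysohn and, if nonempty, have $G_\delta$-points (see
\cite{Kalenda}).

A \emph{spectrum} is a cofinal family of countable subsets of $\Gamma$
that is closed under countable unions. Once a spectrum is fixed,
arbitrary unions of its members are called \emph{admissible}. Suppose
that the coordinates are strict and that $\mathcal S$ is a cofinal
$\sigma$-semilattice. By the spectral theorem, the countable sets $A$
with $K_A\in\mathcal S$ form a spectrum, and $A\subsetneq A'$ implies
$K_A<K_{A'}$.

\begin{defn}\label{budget}
Let $s:K\To[0,1]$ be upper semicontinuous. For $x\in K_A$ put
$s_A(x)=\max s(F_A(x))$, define $\widehat K_A$ by means of $s_A$, and
let
$$C_A(x,t)=\{w\in F_A(x):s(w)\geq s_A(x)-t\},\qquad
(x,t)\in\widehat K_A.$$
We call $s$ a \emph{budget} if, for some coordinate system and
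spectrum, every countable admissible $A$ satisfies:
\begin{itemize}
\item[(B1)] $C_A(x,t)$ is convex and depends continuously on $(x,t)$;
\item[(B2)] $C_A(x,0)$ is a singleton;
\item[(B3)] $p_{A'}C_A(x,t)$ is not a singleton if $t>0$ and
$A'\supsetneq A$ is admissible.
\end{itemize}
\end{defn}

\begin{lem}\label{uncountable}
A budget satisfies {\rm(B1)--(B3)} for all admissible sets $A$.
\end{lem}

Proof: Let $M$ run over the countable admissible subsets of $A$, a
$\sigma$-directed family. Given $(x,t)\in\widehat K_A$, eventually
$s_M(p_Mx)=s_A(x)$, and from then on $C_M(p_Mx,t)$ decreases to
$C_A(x,t)$. For countable $G\subset\Gamma$, the images of these sets
under $p_G$ are eventually equal to $p_GC_A(x,t)$. One $M$ works for
countably many pairs $(x,t)$. This yields convexity, (B2), (B3) and
sequential continuity. The latter suffices because $\widehat K_A$ is
Fr\'echet-Urysohn.$\qed$

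\medskip

We can already prove the necessity in Theorems~\ref{main}
and~\ref{budgetthm}. Partition $\kappa$ into countably infinite blocks.
The quotients $B(N)$, with $N$ a countable union of blocks, form a
cofinal $\sigma$-semilattice; we call them \emph{standard}. Their
fibers are ordered by the norm \cite[Lemma 4.1]{AK}, and are singletons
exactly over the points of norm one. This gives (a) and (b).

If $h:K\To B(\kappa)$ is a homeomorphism, take strict coordinates, the
spectrum corresponding to the standard quotients, and $s=1-\|h\|$. Then
$h$ carries the sets $C_A(x,t)$ to the sets
$\{u\}\times tB(\kappa\setminus N)$, where $u\in B(N)$ and
$t\leq1-\|u\|$. Each of these is a limit of fibers over $B(N)$. Hence
$C_A(x,t)$ is a limit of convex sets, and is convex. The other
requirements are clear.

\section{A parametric Keller theorem}\label{keller}

Let $X$ be compact and $s:X\To[0,1]$ upper semicontinuous. An
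\emph{$n$-scale} is a continuous map $C$ from $\widehat X$ to the
compact convex subsets of $\R^n$ such that $C(x,0)=\{0\}$ and
$C(x,t)\subset\operatorname{int}C(x,t')$ whenever $t<t'$. An
\emph{$\omega$-scale} is a continuous map $C$ from $\widehat X$ to the
compact convex subsets of $\R^\omega$ whose projection $\pi_nC$ to the
first $n$ coordinates is an $n$-scale for every $n$. The \emph{body} of
a scale is the compact set $Y=\{(x,y):y\in C(x,s(x))\}$, and its
\emph{level} is the function $\rho(x,y)=\min\{t:y\in C(x,t)\}$.

\begin{prop}\label{scale}
For every $\omega$-scale there is a homeomorphism
$Y\To X\rtimes B(\omega)$ of the form $(x,y)\mapsto(x,u)$ with
$\|u\|=\rho(x,y)$.
\end{prop}

Proof: All the maps below preserve $x$, which we suppress.

\emph{Step 1: finite scales.} An interior point of a convex body in
$\R^n$ belongs to all nearby convex bodies. It follows that the level
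of an $n$-scale is continuous, and that it equals $t$ exactly on the
boundary of $C(x,t)$. Hence $y\mapsto\rho(y)y/\|y\|$, $0\mapsto0$, is a
homeomorphism of the body onto $X\rtimes B(n)$. In particular, the
bodies of any two $n$-scales are related by a radial homeomorphism that
preserves levels.

\emph{Step 2: splitting off a coordinate.} Let $Y_n$ and $\rho_n$ be
the body and the level of $\pi_nC$. We claim that there is a
homeomorphism
$$(q_n,v_n):Y_{n+1}\To\{(y,v)\in Y_n\times\R:\rho_n(y)+|v|\leq s(x)\}$$
with $\rho_{n+1}=\rho_n\circ q_n+|v_n|$ and with $q_n$ as close to
$\pi_n$ as we wish.

Let $\theta(y)=y/(1+\eta|y|_2)$, where $|\cdot|_2$ is the Euclidean
norm and $\eta>0$. This homeomorphism of $\R^{n+1}$ onto an open ball
takes a convex body with gauge $\mu$ to the strictly convex body with
gauge $\mu+\eta|\cdot|_2$. So $C'=\theta\pi_{n+1}C$ is an
$(n+1)$-scale, with level $\rho'$, say, and $\pi_nC'$ is an $n$-scale,
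with level $\bar\rho$.

Consider the vertical line over a point $y$ of the body of $\pi_nC'$.
For $t=\bar\rho(y)$ it misses the interior of $C'(x,t)$, so by strict
convexity it meets this set at a single point $(y,\tau(y))$. The
function $\tau$ has closed graph and is thus continuous. For
$\bar\rho(y)<t\leq s(x)$, the line meets the boundary of $C'(x,t)$
exactly once on each side of that point. Therefore
$$(y,r)\mapsto\big(y,\ \operatorname{sign}(r-\tau(y))
(\rho'(y,r)-\bar\rho(y))\big)$$
is a homeomorphism of the body of $C'$ onto
$\{(y,v):\bar\rho(y)+|v|\leq s(x)\}$. Precede it by $\theta$, and
follow it by the radial homeomorphism from $\pi_nC'$ to $\pi_nC$. If
$R$ bounds $|\cdot|_2$ on $Y_{n+1}$, then
$(1+\eta R)^{-1}\pi_nC\subset\pi_nC'\subset\pi_nC$. So both maps are
uniformly close to the identity for small $\eta$, and the claim
follows.

\emph{Step 3: the limit.} Distances are taken in the maximum norm,
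between points with the same $x$. Let $h_1:Y_1\To X\rtimes B(1)$ be
radial. Given a homeomorphism $h_n:Y_n\To X\rtimes B(n)$ with
$\|h_n\|=\rho_n$, choose $\delta_n\leq2^{-n}$ so that $h_n$ and
$h_n^{-1}$ take $\delta_n$-close points to $2^{-n}$-close points.
Choose $q_n$ so that the distances from $q_n$ to $\pi_n$ and from
$h_nq_n$ to $h_n\pi_n$ are at most $2^{-n}\min_{k\leq n}\delta_k$. Put
$h_{n+1}=(h_nq_n,v_n)$.

The maps $h_n\pi_n$ and $h_n^{-1}\pi_n$ converge uniformly in each
coordinate to continuous maps $H:Y\To X\rtimes B(\omega)$ and
$G:X\rtimes B(\omega)\To Y$. They satisfy $\|H\|\leq\rho$ and
$\rho\circ G\leq\|\cdot\|$. Moreover, $\pi_nH$ is $\delta_n$-close to
$h_n\pi_n$, and $\pi_nG$ is $\delta_n$-close to $h_n^{-1}\pi_n$. Hence
$h_n^{-1}\pi_nH$ and $h_n\pi_nG$ are $2^{-n}$-close to $\pi_n$. So $G$
and $H$ are mutually inverse, and $\|H\|=\rho$.$\qed$

\medskip

The next lemma will be needed at the bottom of the transfinite
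construction.

\begin{lem}\label{renormalize}
Let $r(x)=1-\|x\|$ on $X=B(\omega)$. Let $\Psi(x,t)\in[0,1]$ be defined
and continuous for $0\leq t\leq r(x)$, strictly increasing in $t$, with
$\Psi(x,0)=0$. If $s(x)=\Psi(x,r(x))$, then
$X\rtimes B(I)\approx B(\omega\sqcup I)$ for every set $I$.
\end{lem}

Proof: For each $k\geq1$ choose $1=\eta_0>\dots>\eta_k>0$ such that
$\Psi(x,\eta_{j+1})\leq2^{-k}\Psi(x,\eta_j)$ whenever $r(x)\geq\eta_j$,
and such that $\eps_k:=\eta_k\leq1/k$. Let $P_k$ be the truncation to
the first $m_k$ coordinates, where $0=m_0<m_1<\cdots$ grows so fast
that, for $k\geq1$,
\begin{equation}\label{logs}
|\log\Psi(x,t)-\log\Psi(P_kx,t)|\leq2^{-k}
\quad\text{if }\eps_{k+1}\leq t\leq r(x).
\end{equation}
Write $r_k=r(P_kx)$ and define, with $0/0=0$,
$$\sigma_0=1,\qquad
\sigma_{k+1}=\sigma_k\,\frac{\Psi(P_kx,r_{k+1})}{\Psi(P_kx,r_k)},
\qquad \sigma=\lim_k\sigma_k.$$
Each $\sigma_k$ is a continuous function of $P_kx$ and vanishes exactly
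when $r_k=0$. As the norm of the block $(P_{k+1}-P_k)x$ grows from $0$
to $r_k$, the number $\sigma_k-\sigma_{k+1}$ grows strictly from $0$ to
$\sigma_k$. Rescaling each block to this norm therefore defines a
homeomorphism $h$ of $B(\omega)$ with $r(h(x))=\sigma(x)$.

Put $c_k=\sigma_k/\Psi(P_kx,r_k)$. By \eqref{logs},
$|\log(c_{k+1}/c_k)|\leq2^{-k}$ when $r_{k+1}\geq\eps_{k+1}$. So on
each set $\{r\geq\eps\}$ the $c_k$ converge uniformly to a positive
continuous function $c$, and $\sigma=cs$ there.

If $r_k\leq\eps_k$, consider the numbers $\eta_j$ chosen for $k$ and
the first $j$ with $r_{j+1}\leq\eta_{j+1}$. The factor
$\sigma_{j+1}/\sigma_j$ is at most $2^{-k}$, so $\sigma\leq2^{-k}$. If
instead $r_k>\eps_k$ for all $k\geq l$, then the $c_k$, $k\geq l$, are
bounded by a constant $L_l$. Thus $\sigma\leq\max(2^{-l},L_ls)$ for all
$l$, and $\sigma\to0$ uniformly as $r\to0$.

Now $(x,y)\mapsto(h(x),c(x)y)$, with $c=0$ where $r=0$, is a bijection
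onto $B(\omega\sqcup I)$. It is enough to check its continuity on
convergent nets along which $r$ has a limit. If this limit is positive,
we use the continuity of $c$ on $\{r\geq\eps\}$. If it is zero, both
$\|y\|\leq s(x)$ and $\|c(x)y\|\leq\sigma(x)$ tend to zero.$\qed$

\section{From budgets to homeomorphisms}\label{homeo}

In this section $s$ is a budget on $K$. The sets $C_A(x,t)$ may share
parts of their boundaries, so the given coordinates need not produce
scales. We show that generic affine coordinates do.

\begin{lem}\label{push}
Let $A$ be admissible, $|A|<\kappa$, $n\geq1$ and $\eps>0$. There are
$\delta>0$ and an $n$-tuple $\Lambda$ of finite linear combinations of
coordinates outside $A$ with the following property. If
$s(z)\geq\eps$ and $a\in\R^n$, $\|a\|_\infty=1$, then some
$w\in F_A(z)$ satisfies $s(w)\geq s(z)-\eps$ and
$a\cdot\Lambda(w)\geq a\cdot\Lambda(z)+\delta$.
\end{lem}

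Proof: Take a strictly increasing sequence $(A_\xi)_{\xi<\omega_1}$ of
admissible sets containing $A$, with $A_\xi\setminus A$ countable. Let
$Z=\{s\geq\eps\}$. If $g$ is plus or minus a coordinate from
$A_{\xi+1}\setminus A_\xi$, the function
$$m_{\xi,g}(z)=\max g\big(C_{A_\xi}(p_{A_\xi}z,\eps)\big)$$
is continuous on $Z$. By (B3), for each $\xi$ the open sets
$\{m_{\xi,g}>0\}$ cover $Z$. So there are a finite
$E_\xi\subset\Gamma$ and an integer $l_\xi$ such that every subset of
$Z$ on which the coordinates from $E_\xi$ oscillate less than $1/l_\xi$
lies in one of these open sets. On an uncountable set $S$ of indices,
$l_\xi=l$ is constant and the $E_\xi$ form a $\Delta$-system with root
$R$.

Cover $Z$ by finitely many sets $Z_j$ on which the coordinates from $R$
oscillate less than $1/l$. Split $S$ into uncountable sets $S_{j,v}$,
where $v$ runs over the vectors $\pm e_1,\dots,\pm e_n$ of $\R^n$. For
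$\xi\in S_{j,v}$ put $v_\xi=v$, and choose $g_\xi$ so that
$m_{\xi,g_\xi}>0$ at all points of $Z_j$ that vanish on
$E_\xi\setminus R$.

A point $z\in Z_j$ has countable support. So for each $v$ there is
$\xi\in S_{j,v}$ with $m_{\xi,g_\xi}(z)>0=g_\xi(z)$. By compactness
there are $\xi_1<\dots<\xi_N$ and $\beta>0$ such that, for all $z\in Z$
and all $v$, some $\xi=\xi_i$ satisfies $v_\xi=v$ and
$m_{\xi,g_\xi}(z)\geq g_\xi(z)+\beta$. Put
$\Lambda=\sum_i\lambda^ig_{\xi_i}v_{\xi_i}$, where $0<\lambda<1$ and
$2\lambda/(1-\lambda)\leq\beta/2$.

Given $z$ and $a$, choose $v$ with $a\cdot v=1$, then $\xi=\xi_i$ as
above, and a point $w$ where $m_{\xi,g_\xi}(z)$ is attained. We have
$s(w)\geq s(z)-\eps$. In passing from $z$ to $w$, the terms of
$\Lambda$ before the $i$-th do not change. Hence $a\cdot\Lambda$
increases by at least
$\lambda^i\beta-2\sum_{k>i}\lambda^k\geq\lambda^N\beta/2$.$\qed$

\begin{lem}\label{generic}
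Let $A$ be empty or admissible, $|A|<\kappa$, and $\gamma\in\Gamma$.
There are an admissible $A'\supset A\cup\{\gamma\}$ with
$A'\setminus A$ countable, and continuous affine functions
$f_1,f_2,\dots$ on $K_{A'}$ that separate the points of each fiber of
$K_{A'}\To K_A$ and satisfy:
\begin{itemize}
\item[(U)] Let $f$ be a nontrivial finite linear combination of the
$f_n$, let $E\subset A'$ be finite, $\eps>0$ and $s_{A'}(z)>0$. Then
some $w\in K_{A'}$ agrees with $z$ on $A\cup E$ and has
$s_{A'}(w)\geq s_{A'}(z)-\eps$ and $f(w)>f(z)$.
\end{itemize}
\end{lem}

Proof: Let $A'$ be the union of an increasing sequence of admissible
sets $A_k\supset A\cup\{\gamma\}$, with $A_k\setminus A$ countable,
such that $A_{k+1}$ contains the coordinates used in Lemma~\ref{push}
for $A_k$, all $n$ and all $\eps=1/j$. Let $V\subset C(K_{A'})$ be the
closed span of the coordinates from $A'\setminus A$.

The set of those $\Lambda\in V^n$ that have the property of
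Lemma~\ref{push} for $A_k$, $1/j$ and some $\delta>0$ is open. It is
also dense. Indeed, if $\Lambda_0$ involves only coordinates from
$A_l$, $l\geq k$, and $\Lambda$ is given by the lemma for $A_l$, then
$\Lambda_0+\tau\Lambda$ belongs to this set for every $\tau>0$. By the
Baire theorem there is a sequence $(f_n)$, dense in $V$, whose initial
segments belong to all these sets. To get (U), lift $z$ to a point of
$K$ where $s$ equals $s_{A'}(z)$.$\qed$

\medskip

Proof of Theorem~\ref{budgetthm}: Only the sufficiency remains. Let
$A_0$ be obtained from $A=\emptyset$ by Lemma~\ref{generic}. Applying
that lemma at successor steps and taking unions at limits, we get
admissible sets $A_\alpha$, $\alpha\leq\kappa$, with
$A_\kappa=\Gamma$. Write $K_\alpha$, $s_\alpha$, $C_\alpha$ for the
objects associated to $A_\alpha$.

Let $\Lambda=(f_n)$ be the sequence obtained with $A_{\alpha+1}$. By
(U), the maximum on $C_\alpha(x,t)$ of each nontrivial combination of
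the $f_n$ is strictly increasing in $t$. Consequently
$\Lambda C_\alpha(x,t)-\Lambda C_\alpha(x,0)$ is an $\omega$-scale over
$(K_\alpha,s_\alpha)$. Its body is a copy of $K_{\alpha+1}$, and its
level is $s_\alpha-s_{\alpha+1}$. By Proposition~\ref{scale} there is a
homeomorphism
$$(p_{A_\alpha},u_\alpha):K_{\alpha+1}\To K_\alpha\rtimes B(\omega),
\qquad\|u_\alpha\|=s_\alpha-s_{\alpha+1}.$$
At limit ordinals $s_\lambda=\inf_{\alpha<\lambda}s_\alpha$. By
induction, $(p_{A_0},(u_\alpha)_{\alpha<\beta})$ is a homeomorphism of
$K_\beta$ onto $K_0\rtimes B(\beta\times\omega)$, and
$\sum_{\alpha<\beta}\|u_\alpha\|=s_0-s_\beta$. In particular
$K\approx K_0\rtimes B(\kappa)$.

It remains to identify $(K_0,s_0)$. Let $f$ be the first function
obtained with $A_1$, and let $\Phi(x,t)$ be the length of the interval
$f(C_0(x,t))$. Then $\Phi$ is continuous on $\widehat K_0$, strictly
increasing in $t$, and $\Phi(x,0)=0$. The function $\Phi(x,s_0(x))$ is
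the length of $f(F_{A_0}(x))$, so it is concave and upper
semicontinuous. It attains its maximum $m$ at some $x_0$, and $m>0$
because $K$ is not metrizable. Take a continuous concave
$q:K_0\To[\frac12,1]$ that equals $1$ only at $x_0$, and put
$$\Phi'(x,t)=\sqrt{q(x)\Phi(x,t)/m},\qquad r(x)=\Phi'(x,s_0(x)).$$
The function $r$ is concave and upper semicontinuous, and attains its
maximum $1$ only at $x_0$. Hence the convex sets $\{r\geq1-t\}$,
$0\leq t\leq1$, depend continuously on $t$.

Let $\Lambda$ now be the sequence obtained with $A_0$. Suppose that
$t<t'\leq1$ and $r(z)\geq1-t$. If $E$ is large and $\eps$ is small, the
point $w$ given by (U) satisfies
$r(w)\geq\Phi'(w,s_0(z)-\eps)\geq1-t'$. So
$\Lambda\{r\geq1-t\}-\Lambda x_0$ is an $\omega$-scale over a one-point
space. Proposition~\ref{scale} identifies $K_0$ with $B(\omega)$ in
such a way that $r=1-\|\cdot\|$. Finally, $s_0(x)=\Psi(x,r(x))$, where
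$\Psi(x,\cdot)$ is the inverse of $\Phi'(x,\cdot)$. By compactness
$\Psi$ is continuous, and Lemma~\ref{renormalize} gives
$K\approx B(\kappa)$.$\qed$

\section{From linear fiber orders to budgets}\label{linear}

We now prove the sufficiency in Theorem~\ref{main} by constructing a
budget. Let $\kappa\geq\omega_2$. Fix strict coordinates and a spectrum
such that (a) and (b) hold for $K_{A'}\To K_A$ whenever
$A\subsetneq A'$ are countable admissible sets.

\subsection{Limits of fibers}
Let $\HH_A$ be the closure of $\{F_A(x):x\in K_A\}$ in the hyperspace
of $K$. Each of its members is convex and lies over a single point of
$K_A$. Let $T_A(x)$ consist of those lying over $x$.

A \emph{chain} is a family of nonempty compact sets linearly ordered by
inclusion. We shall repeatedly use three elementary facts. A compact
chain has a largest and a smallest member. A connected subset of a
chain contains every member lying between two of its own members. The
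fibers of a continuous affine map on a compact convex set vary
continuously along any segment in its range.

\begin{lem}\label{chains}
Let $A$ be admissible.
\begin{itemize}
\item[(i)] Each $T_A(x)$ is a compact connected chain.
\item[(ii)] If $N\supset A$ is admissible and $w\in C\in\HH_A$, then
$C\cap F_N(w)\in\HH_N$.
\item[(iii)] For every countable $D\subset\Gamma$ there is a countable
admissible $M\subset A$ such that $p_DC$ and $p_DC'$ are comparable
whenever $C,C'\in\HH_A$ lie over the same point of $K_M$.
\end{itemize}
\end{lem}

Proof: (i) Suppose that $C,C'\in T_A(x)$, $z\in C\setminus C'$ and
$z'\in C'\setminus C$. Take closed neighborhoods $U$ of $z$ and $U'$ of
$z'$, depending on finitely many coordinates, that miss $C'$ and $C$
respectively. Since $K$ is Fr\'echet-Urysohn, there are sequences
$z_k\to z$ and $z_k'\to z'$ with
$F_A(z_k)\cap U'=F_A(z_k')\cap U=\emptyset$. By compactness, this
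remains true when $A$ is replaced by a suitable countable admissible
$M\subset A$. Let $M'\supset M$ be countable and admissible, and
contain the coordinates of $U$ and $U'$. Then $p_{M'}z$ and $p_{M'}z'$
are incomparable in a fiber of $K_{M'}\To K_M$, contrary to (a).

If $C=\lim F_A(x_i)$, the fibers over the segment $[x,x_i]$ form a
continuum in $\HH_A$. A cluster point of these continua is a continuum
in $T_A(x)$ containing $C$ and $F_A(x)$. So $T_A(x)$ is connected.

(ii) Let $C=\lim F_A(x_i)$ and $v\in C\cap F_N(w)$. Along a subnet
there are $v_i\in F_A(x_i)$ converging to $v$. A cluster point of the
sets $F_N(v_i)$ is a member of $T_N(p_Nw)$ that contains $v$ and is
contained in $C$. Thus $C\cap F_N(w)$ is the largest member of
$T_N(p_Nw)$ contained in $C$.

(iii) The pairs $(C,C')\in\HH_A^2$ with incomparable images under $p_D$
form a $\sigma$-compact set, being the preimage of an open subset of a
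metrizable compact space. By (i), $p_AC\neq p_AC'$ for these pairs. On
each compact piece, finitely many coordinates from $A$ witness
this.$\qed$

\begin{lem}\label{detect}
There is a countable admissible $A_*$ with the following property. If
$A_*\subset A\subsetneq A'$ are admissible, $C\in\HH_A$ and $p_{A'}C$
is a singleton, then $C$ is a singleton.
\end{lem}

Proof: Fix a countable admissible $G\subset A'$ not contained in $A$.
We distinguish three cases. Only the last one involves $A_*$.

\emph{Case 1: $C=F_A(z)$.} By compactness, $p_GF_M(z)$ is a singleton
for some countable admissible $M\subset A$. Apply (b) to
$M\subsetneq M\cup G$.

\emph{Case 2: $A$ is uncountable.} Suppose that $p_DC$ is not a
singleton for some countable $D\supset G$, and take $M$ from
Lemma~\ref{chains}(iii). Let $C$ lie over $b_0\in K_A$, and let $b_1$
be a $G_\delta$-point of $p_AF_M(b_0)$. Then $p_AF_{M'}(b_1)$ is a
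singleton for some countable admissible $M'\subset A$, so $F_A(b_1)$ is
a singleton by Case 1. As $b$ runs over $[b_0,b_1]$, the sets
$p_DF_A(b)$ move continuously, in a chain containing $p_DC$, from a
superset of $p_DC$ to a singleton. Hence $p_DF_A(b)=p_DC$ for some $b$.
This fiber has a one-point image under $p_G$ but not under $p_D$,
contradicting Case 1.

\emph{Case 3: $A$ is countable.} We first find $A_*$ such that every
countable set is disjoint from some nonempty countable $D$ with
$A_*\cup D$ admissible. If there were none, we could build an
increasing sequence $(A_\alpha)_{\alpha<\omega_1}$ of countable
admissible sets with $A_{\alpha+1}$ witnessing the failure for
$A_\alpha$. Its union $W$ is not $\Gamma$. Take a countable admissible
$M\not\subset W$ and $\alpha$ with $M\cap W\subset A_\alpha$. Then
$D=M\setminus W$ gives a contradiction.

So there are uncountably many pairwise disjoint such sets $D$. Given
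$w,w'\in C$, let $N$ be the union of $A$ with those that miss $G$ and
the supports of $w$ and $w'$. Then $N$ is admissible and uncountable,
and $G\not\subset N$. By Case 2, $C\cap F_N(w)$ is a singleton, so
$w=w'$.$\qed$

\medskip

From now on we discard the admissible sets that do not contain $A_*$.

\subsection{Meters}
A point of $p_DC$ is \emph{terminal} for $C$ if it has only one
preimage in $C$. A countable set $D$, disjoint from an admissible set
$A$, \emph{exhausts} $A$ if $A\cup D$ is admissible and the terminal
points are dense in $p_DC$ for every $C\in\HH_A$.

\begin{lem}\label{exhaust}
Every admissible set $A$ with $|A|\leq\omega_1$ is exhausted by some
$D$.
\end{lem}

Proof: Take an admissible $W\supset A$ with
$|W|=|W\setminus A|=\omega_1$, and a countable admissible
$M_*\not\subset W$. Put $G=M_*\setminus W$ and fix a metric on
$[-1,1]^G$. We construct countable admissible sets
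$M_1\subset M_2\subset\dots\subset W$, with $M_1\supset M_*\cap W$,
such that every $C\in\HH_{A\cup M_k}$ has a point $w$ with
\begin{equation}\label{small}
\operatorname{diam}p_G\big(C\cap F_{A\cup M_{k+1}}(w)\big)<1/k.
\end{equation}

Given $C$, take $w\in C$ over a $G_\delta$-point of $p_WC$. For a large
countable admissible $M\subset W$, the set $C\cap F_{A\cup M}(w)$ has a
one-point image under $p_W$. So it is a singleton by
Lemma~\ref{detect}. Hence there is an open box $U$, depending on
finitely many coordinates from $W$, such that $C\cap U\neq\emptyset$
and $\operatorname{diam}p_G(C\cap\overline U)<1/k$. This is an open
condition on $C$. Finitely many boxes therefore serve all of
$\HH_{A\cup M_k}$, and we put their coordinates in $M_{k+1}$.

Let $M=\bigcup_k M_k$, $w_0\in C\in\HH_A$ and $k\geq1$. Start from
$C\cap F_{A\cup M_k}(w_0)$ and apply \eqref{small} repeatedly. In the
limit we get $w\in C$, agreeing with $w_0$ on $M_k$, such that
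$C\cap F_{A\cup M}(w)$ has a one-point image under $p_G$. As
$A\cup M\cup G$ is admissible, this set is a singleton by
Lemma~\ref{detect}. Thus $D=M\setminus A$ exhausts $A$.$\qed$

\medskip

Let $A\subset N$ be countable admissible sets. A \emph{meter} for
$(A,N)$ is a set $D$, disjoint from $N$, that exhausts $A$ and such
that $p_DC$ and $p_DC'$ are comparable whenever $C,C'\in\HH_N$ lie over
the same point of $K_A$.

\begin{lem}\label{meters}
There is a countable admissible $A_0$ such that every $T_{A_0}(x)$
contains a singleton and $(A_0,N)$ has a meter for every countable
admissible $N\supset A_0$.
\end{lem}

Proof: If $D$ exhausts $A$, then the points with a one-point fiber are
dense in $K_{A\cup D}$, so every $T_{A\cup D}(x)$ contains a singleton.
Thus the sets with the first property are cofinal. If the lemma fails,
there are an increasing sequence $(A_\alpha)_{\alpha<\omega_1}$ of such
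sets and admissible $N_\alpha$, with
$A_\alpha\subset N_\alpha\subset A_{\alpha+1}$, such that
$(A_\alpha,N_\alpha)$ has no meter.

Let $D$ exhaust $W=\bigcup_\alpha A_\alpha$. Take countable admissible
sets $M\subset M'$ with $D\subset M\subset W\cup D$ and
$M'\not\subset W\cup D$, and put $D'=M'\setminus W$. Fix $\alpha$ such
that $A_\alpha$ contains $M'\cap W$ and the set given by
Lemma~\ref{chains}(iii) for $W$ and $D'$. Then
$A_\alpha\cup D\subsetneq A_\alpha\cup D'$ are admissible.

Let $N$ be $A_\alpha$ or $N_\alpha$, and let $C\in\HH_N$. The members
of $\HH_W$ contained in $C$ cover $C$, and their images under $p_{D'}$
form a compact chain. So $p_{D'}C=p_{D'}C'$ for one of these members
$C'$. For $N=N_\alpha$, this gives the comparability required of a
meter. For $N=A_\alpha$, it shows that a point of $p_DC$ that is
terminal for $C'$ has only one preimage in $p_{D'}C$. Such a point is
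terminal for $C$ by Lemma~\ref{detect}. Hence $D$ is a meter for
$(A_\alpha,N_\alpha)$, a contradiction.$\qed$

\medskip

We fix $A_0$, and call a meter for $(A_0,N)$ simply a meter for $N$. We
also fix a meter $D_0$ for $A_0$. In the rest of the section, $N$ and
$N'$ denote countable admissible sets containing $A_0\cup D_0$.

\subsection{The addition of costs}
Fix $x\in K_{A_0}$ and write $T=T_{A_0}(x)$. Its smallest member is a
singleton $0=\{o\}$ and its largest is $F=F_{A_0}(x)$. We assume that
$F\neq0$. The \emph{cost} $c(v)$ of a point $v\in p_GF$ is the smallest
$C\in T$ with $v\in p_GC$. We put $c(v)=\infty$ if $v\notin p_GF$. For
disjoint sets $G,G'$ and $y\in p_GC$, the \emph{$G'$-section} of $C$
over $y$ is $\{y':(y,y')\in p_{G\cup G'}C\}$.

\begin{lem}\label{ray}
Let $P$ be a compact convex set with more than one point in a product
of two locally convex spaces. Suppose that its nonempty sections
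$P(u)=\{v:(u,v)\in P\}$ form a chain, that $P(u_1)=\{v_1\}$, and that
$v_0\in P(u)$ only for $u=u_0$. Put $u_\mu=(1-\mu)u_0+\mu u_1$. Then
$P(u_0)$ is the largest section, and $P(u_\mu)$ is strictly decreasing
in $\mu\in[0,1]$. Each $P(u_\mu)$ contains a point of $[v_0,v_1]$ that
belongs to no $P(u_\nu)$ with $\nu>\mu$.
\end{lem}

Proof: The first assertion is clear, and it implies $u_0\neq u_1$. All
sections contain $v_1$. Let $\lambda(\mu)$ be the least
$\lambda\in[0,1]$ with $(1-\lambda)v_0+\lambda v_1\in P(u_\mu)$. This
function is convex and vanishes only at $0$, so it is strictly
increasing.$\qed$

\medskip

Say that $G$ \emph{has replicas} if for every $y\in p_GF$ there are
$y_n\in p_GF$ with $y_n\to p_Go$ and $c(y_n)=c(y)$.

\begin{lem}\label{replica}
Let $G$ be disjoint from $A_0$ and $G'$, with $A_0\cup G$ admissible,
and suppose that $G$ has replicas. Suppose also that $c(y,y')$ is a
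nondecreasing function of $c(y)$ for each $y'\in p_{G'}F$. Then all
$G'$-sections of members of $T$ over points of $p_GF$ belong to
$p_{G'}T$.
\end{lem}

Proof: The section of $C\in T$ over $p_Go$ is $p_{G'}C$. By
Lemma~\ref{chains}(ii), the chain
$p_{G'}T_{A_0\cup G}(p_{A_0\cup G}o)$ therefore contains $p_{G'}T$. The
latter is connected and contains a singleton and the largest member, so
the two chains coincide. The section of $C$ over $y$ equals its section
over each replica $y_n$, which is the image of a member of
$\HH_{A_0\cup G}$. A cluster point of these members belongs to
$T_{A_0\cup G}(p_{A_0\cup G}o)$.$\qed$

\begin{lem}\label{faithful}
{\rm(i)} Let $D$ be a meter for $N$ and $C\in T$. The $D$-sections of
$C$ over points of $p_NC$ belong to $p_DT$, and its $N$-sections over
points of $p_DC$ belong to $p_NT$.

{\rm(ii)} If $G$ is any meter, then $p_G$ is injective on $T$, every
member of $T$ is the cost of a point of $p_GF$, and $G$ has replicas.
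\end{lem}

Proof: (i) The sets $p_DC'$, with $C'\in\HH_N$ lying over $x$, form a
compact chain that contains all the $D$-sections. It contains $p_DT$,
as in the proof of Lemma~\ref{meters}, and so equals $p_DT$ by
connectedness. This proves the first assertion. It follows that
$c(z,y)$ is a nondecreasing function of $c(y)$.

Apply Lemma~\ref{ray} to $p_{N\cup D}F$. Here $u_1\in p_NF$ is
terminal (such a point exists since $D_0\subset N$), $v_1=p_Do$, and
$v_0\in p_DF$ is a terminal point as close to $p_Do$ as we wish. The
sections over $[u_0,u_1]$ run through all of $p_DT$. So each member of
$p_DT$ is the smallest one containing some point of $[v_0,p_Do]$. Hence
$D$ has replicas, and Lemma~\ref{replica} gives the second assertion.

(ii) Take any $N\supset G$ and a meter $D$ for $N$. By (i),
Lemma~\ref{ray} applies to $p_{D\cup G}F$, with $u_1\in p_DF$ and
$v_0\in p_GF$ terminal. Necessarily $u_0=p_Do$ and $v_1=p_Go$. The
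$N$-sections of $F$ over the points of $[u_0,u_1]$ run through all of
$p_NT$, and their images under $p_G$ are pairwise distinct. So $p_G$ is
injective on $p_NT$. As $N$ is arbitrarily large, it is injective on
$T$. The other two assertions follow from the last part of
Lemma~\ref{ray}, since $v_0$ can be taken close to $p_Go$.$\qed$

\medskip

In particular, $T$ is a metrizable connected compact chain, that is, an
arc. We shall use the following theorem of Ling \cite{Ling}. Let $*$ be
a continuous, associative operation on $[0,1]$, nondecreasing in each
variable, with neutral element $0$ and with $a*a>a$ for $0<a<1$. Then
there is a continuous strictly increasing $g:[0,1]\To[0,\infty]$ with
$g(0)=0$ and $g(a*b)=\min(g(a)+g(b),g(1))$.

\begin{prop}\label{addition}
There is an increasing homeomorphism $g_x$ of $T$ onto an interval
$[0,g_x(F)]$ with the following property. If $D$ is a meter for $N$,
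$z\in p_NF$, $y\in p_DF$ and $C\in T$, then
$$(z,y)\in p_{N\cup D}C\iff g_x(c(z))+g_x(c(y))\leq g_x(C).$$
\end{prop}

Proof: By Lemma~\ref{faithful}, $c(z,y)=c(z)\oplus_Dc(y)$ for a
nondecreasing operation $\oplus_D:T\times T\To T\cup\{\infty\}$ with
neutral element $0$. Minimizing over preimages, we see that the same
formula holds when $z$ is a point of $p_GF$ for any $G\subset N$.
Taking $G=D_0$ shows that $\oplus_D$ does not depend on $N$. We let
$\infty$ be absorbing.

\emph{Associativity.} Let $D'$ be a meter for some
$N'\supset N\cup D$. Take $y_0\in p_{D_0}F$, $y\in p_DF$ and
$y'\in p_{D'}F$, with costs $a$, $b$ and $d$. Then
$$c(y_0,y,y')=(a\oplus_Db)\oplus_{D'}d.$$
So Lemma~\ref{replica} applies to $G=D_0$ and $G'=D\cup D'$. For
$C\geq a$, the section of $C$ over $y_0$ is thus $p_{D\cup D'}C'$ for
some $C'\in T$. Projecting it to $D$ and to $D'$, we get for all $b$
$$a\oplus_Db\leq C\iff b\leq C'\iff a\oplus_{D'}b\leq C.$$
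Hence $\oplus_D=\oplus_{D'}$. One $D'$ serves any two given meters, so
there is a single operation $\oplus$. Moreover,
$$(a\oplus b)\oplus d\leq C\iff c(y,y')=b\oplus d\leq C'
\iff a\oplus(b\oplus d)\leq C,$$
and $\oplus$ is associative.

\emph{Cancellation.} For $a\leq C$, let $n_C(a)=C'$ be the largest $b$
with $a\oplus b\leq C$. As $y_0$ moves along a segment from $p_{D_0}o$
to a point terminal for $C$, the $D$-section of $C$ moves continuously
from $p_DC$ to a singleton. So $n_C$ maps $[0,C]$ onto itself. By
symmetry, so does the map $m_C$ that assigns to $b$ the largest $a$
with $a\oplus b\leq C$. The identities $n_Cm_Cn_C=n_C$ and
$m_Cn_Cm_C=m_C$ now show that these are mutually inverse decreasing
bijections. In particular, $C\oplus d\leq C$ only for $d=0$.

Let $b=n_C(a)$. If $a\oplus b<C$, then $d=n_C(a\oplus b)>0$ and
$a\oplus(b\oplus d)\leq C$. This gives $b\oplus d\leq b$, which is
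impossible. So $a\oplus b=C$. If also $a\oplus b'=C$, then $b'\leq b$,
and $b=b'\oplus d$ for some $d$ by what was just proved. Then
$C\oplus d=C$, and $d=0$. Thus $a\oplus b=C$ if and only if $b=n_C(a)$,
if and only if $a=m_C(b)$.

It follows that $b\mapsto a\oplus b$ is an increasing bijection of
$[0,n_F(a)]$ onto $[a,F]$, and similarly in the other variable. The
operation $\min(a\oplus b,F)$ is therefore separately continuous, hence
continuous by monotonicity, and Ling's theorem applies to it. Let $g_x$
be the resulting function. Since $F=a\oplus b$ for some $a,b<F$, the
value $g_x(F)$ is finite. By continuity and strict monotonicity,
$g_x(a\oplus b)=g_x(a)+g_x(b)$ when $b\leq n_F(a)$, and
$g_x(a)+g_x(b)>g_x(F)$ otherwise.$\qed$

\subsection{The budget}
Now we let $x$ vary.

\begin{lem}\label{normalize}
The functions $g_x$ can be multiplied by positive constants so that,
together with the value $0$ on singletons, they form a continuous
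function $\sigma:\HH_{A_0}\To[0,1]$.
\end{lem}

Proof: Let $(f_k)$ be dense in the unit ball of the space of continuous
affine functions on $[-1,1]^{D_0}$. Assign to $C\in\HH_{A_0}$ the
number $\sum_k2^{-k}\operatorname{diam}f_k(p_{D_0}C)$. This continuous
function is strictly increasing on each chain. So it identifies
$\HH_{A_0}$ with a compact set $\{(x,a):0\leq a\leq\ell(x)\}$.

\emph{The graph of $\oplus$ is closed.} Let
$(x_n,a_n,b_n,d_n)\to(x,a,b,d)$, where $a_n\oplus b_n=d_n$ over $x_n$.
Fix a meter $D$ for $A_0\cup D_0$. Points of $p_{D_0}K$ and $p_DK$ with
costs $a$ and $b$ over $x$ are limits of points with costs at most
$a_n$ and $b_n$ over $x_n$. Hence $a\oplus b\leq d$. If the inequality
is strict, take $a'>a$ and $b'>b$ with $d'=a'\oplus b'<d$. A pair with
costs $a',b'$ is a limit of pairs of joint cost at most $d'$ over
$x_n$. Their two entries eventually cost more than $a_n$ and $b_n$. So
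eventually $d_n\leq d'$, a contradiction.

\emph{The ratio $\phi(x,a,t)=g_x(t)/g_x(a)$ is continuous for $a>0$.}
It is enough to treat $t\leq a$. For fixed $m$, consider the points
that divide $[0,a]$ into $m$ parts of equal $g_x$-length. They are the
$\oplus$-multiples of the first one. By the closed graph, they depend
continuously on $(x,a)$. They determine $\phi$ up to $1/m$.

\emph{Normalization.} Choose $a_k\downarrow0$ with
$\phi(x,a_k,a_{k+1})\leq\frac12$ on the compact set
$X_k=\{\ell\geq a_k\}$. We construct continuous functions
$u_k:X_k\To(0,2^{-k})$ such that
$u_{k+1}=u_k\,\phi(\cdot,a_k,a_{k+1})$ on $X_k$ and
$$u_{k+1}(x)\,\phi(x,a_{k+1},t)<2^{-k}\qquad
\text{for }x\in X_{k+1},\ t\leq\min(a_k,\ell(x)).$$
Given $u_k$, take any positive continuous extension to $X_{k+1}$ of the
prescribed function. It satisfies the required strict inequalities on
$X_k$, hence on a neighborhood of $X_k$. Multiply it by a continuous
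function with values in $(0,1]$ that equals $1$ on $X_k$ and is small
enough outside that neighborhood.

The formula $\sigma(x,t)=u_k(x)\phi(x,a_k,t)$, for $x\in X_k$, does not
depend on $k$. It is continuous where $t>0$, and $\sigma(x,t)<2^{-k}$
whenever $t\leq a_k$. So $\sigma$ is continuous. Finally, divide it by
its maximum.$\qed$

\medskip

Proof of Theorem~\ref{main}: Let $s_0(x)=\sigma(F_{A_0}(x))$. For
$t\leq s_0(x)$, let $C(x,t)$ be the member of $T_{A_0}(x)$ where
$\sigma=t$. It depends continuously on $(x,t)$. We regard costs as
numbers by means of $\sigma$, and define
$$s(w)=s_0(p_{A_0}w)-c(w),\qquad w\in K.$$
We check that $s$ is a budget for the spectrum formed by the sets $N$.

Let $z\in K_N$ lie over $x$, and let $D$ be a meter for $N$. Then
$s_N(z)=s_0(x)-c(z)$, and $C_N(z,t)=C(x,c(z)+t)\cap F_N(z)$ belongs to
$\HH_N$. In particular it is convex. By Proposition~\ref{addition},
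\begin{equation}\label{reading}
p_DC_N(z,t)=p_DC(x,t),\qquad0\leq t\leq s_N(z),
\end{equation}
and these sets increase strictly with $t$. Thus $s_N(z)\geq t$ if and
only if $t\leq s_0(x)$ and $p_DC(x,t)\subset p_DF_N(z)$. This is a
closed condition on $z$. So each $s_N$ is upper semicontinuous, and so
is $s=\inf_Ns_N\circ p_N$. Conditions (B2) and (B3) follow from
\eqref{reading} and Lemma~\ref{detect}.

Next we show that, for $t>0$, the union of the sets $C_N(z,u)$, $u<t$,
is dense in $C_N(z,t)$. Let $w\in C_N(z,t)$, $w_0\in C_N(z,0)$, and
$w'=(1-\eps)w+\eps w_0$ with $0<\eps<1$. Take $N'\supset N$ so large
that $s_{N'}\circ p_{N'}=s$ at these three points. Let $D'$ be a meter
for $N'$, and put $S(r)=p_{D'}C(x,r)$ and $r_0=s_N(z)-t$. By
\eqref{reading} for $N'$ and the convexity of $K$,
$$S(s(w'))\supset(1-\eps)S(r_0)+\eps S(s_N(z)).$$
Some linear functional has a larger maximum on $S(s_N(z))$ than on
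$S(r_0)$. Hence $s(w')>r_0$, as required.

Finally, let $(z_n,t_n)\to(z,t)$ in $\widehat K_N$, and let $C$ be a
cluster point of the sets $C_N(z_n,t_n)$. Then $C$ belongs to the chain
$T_N(z)$, and $p_DC=p_DC_N(z,t)$ by \eqref{reading}. So $C$ contains
$C_N(z,u)$ for $u<t$ and is contained in it for $u>t$. By the previous
paragraph, or by (B2) when $t=0$, we get $C=C_N(z,t)$. This proves
(B1), and Theorem~\ref{budgetthm} gives $K\approx B(\kappa)$.$\qed$

\section{Examples and applications}\label{examples}

\subsection{The weight $\omega_1$}
We prove Theorem~\ref{omega1}. Let $K$ be the unit ball of
$\ell_2(\omega_1)$ for the equivalent norm
$$|x|^2=\sup_{\alpha<\omega_1}
\Big(x_\alpha^2+\sum_{\beta\leq\alpha}x_\beta^2\Big).$$
The projections $K_\delta$ to the infinite countable initial segments
form a cofinal $\sigma$-semilattice. If $x\in K_\delta$ and $y$ is
supported outside $\delta$, then $x+y\in K$ if and only if
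$|y|^2\leq1-\|x\|_2^2$. This gives (b).

Consider a fiber of $K_{\delta'}\To K_\delta$, where $\delta<\delta'$.
If $|y|\leq|y'|$ and $x_n+y_n'\to x+y'$, then
$\liminf(1-\|x_n\|_2^2)\geq|y|^2$. So $x_n+\lambda_ny\in K$ for some
$\lambda_n\to1$, and $x+y\leq x+y'$. This gives (a).

The point $z=e_\delta/\sqrt2$ has $|z|=1$, so it is a greatest element
of the fiber over $0$. It has several preimages in $K$, since
$z+e_{\delta'}/2\in K$. For the standard quotients of $B(\omega_1)$, on
the contrary, a greatest element of a fiber has norm one and hence a
single preimage. By the spectral theorem,
$K\not\approx B(\omega_1)$.$\qed$

\subsection{Independence of the conditions}
Let $\kappa\geq\omega_2$. The cube $[0,1]^\kappa$ satisfies (a) and (b)
but is not Eberlein. The square $B(\kappa)^2$ is Eberlein and satisfies
(b) but not (a). The Eberlein compact convex set
$$\{(t,x,y)\in[0,1]\times B(\omega_1)\times B(\kappa):
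\|x\|+\|y\|\leq1,\ \|y\|_\infty\leq t\}$$
satisfies (a), by the scaling argument just used. Its origin has
character $\omega_1$, whereas points of $B(\kappa)$ have character
$\omega$ or $\kappa$.

\subsection{Proofs of the corollaries}\

Proof of Corollary~\ref{reflexive}: For the space $X$, consider the
quotients $B_X\To B_{Z^*}$, where $Z\subset X^*$ is closed and
separable. They form a cofinal $\sigma$-semilattice. The fiber over a
point of norm one is a convex subset of the sphere, hence a singleton.
Over a point of smaller norm, the fiber of $B_{Z_1^*}\To B_{Z^*}$ is
nontrivial whenever $Z\subsetneq Z_1$. So (b) holds, and
Theorem~\ref{main} applies.$\qed$

\medskip

Proof of Corollary~\ref{roots}: In both cases $K$ is Eberlein of weight
$\kappa$. By the spectral theorem, for the $\sigma$-typical surjection
$p$ of $K$, the map $p^n$ (respectively $p\times\mathrm{id}_Z$)
corresponds to a projection between $n$-th powers of standard quotients
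(respectively between standard quotients). Condition (b) passes to $p$.
Fiber orders are multiplicative \cite[Proposition 3.3]{AK}, which gives
(a) in the second case. In the first case,
$\mathbb{O}_x(p)^n\cong[0,1]^r$ with $r\leq n$. By Hashimoto's unique
factorization theorem \cite[Corollary 3.6]{AK}, the $n$ factors are
isomorphic to cubes whose dimensions add up to $r$. One of them has
dimension at most one, so $\mathbb{O}_x(p)$ is linear.$\qed$

\medskip

Proof of Corollary~\ref{sums}: Embed each $Q_i$ affinely in
$[-1,1]^\omega$ so that, for $i>0$, the zero of $\rho_i$ is the origin.
This gives a coordinate system. Take as spectrum the countable unions
of these blocks of coordinates that include the block $0$, and put
$s=1-\sum_i\rho_i$. If $A$ corresponds to $J\subset\kappa$, then
$$C_A(x,t)=\{x\}\times\Big\{(y_i)_{i\notin J}:
\sum_{i\notin J}\rho_i(y_i)\leq t\Big\}.$$
Conditions (B1)--(B3) follow from the convexity and lower
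semicontinuity of the $\rho_i$.

For sums of Banach spaces, let $Q_i$ be the dual balls and $\rho_i$ the
appropriate power of the norm. For spaces of measures, let $Q_i$ be the
set of subprobability measures on the $i$-th summand, with the vague
topology, and let $\rho_i$ be the total mass.$\qed$

\section{Final remarks and open problems}

\begin{question}
Convexity is a hypothesis in all our results, so they do not
characterize $B(\kappa)$ among arbitrary compact spaces. Can it be
replaced by an extension property, as in the characterizations of the
Hilbert cube and of Tychonoff cubes among absolute retracts?
\end{question}

\begin{question}
Is there an analogue of Theorem~\ref{main} for $B(\kappa)^n$? It would
need budgets with values in $[0,1]^n$. The case $n=2$ is relevant to
Question 1 of \cite{AK}, on the dual ball of the space of continuous
functions on the one-point compactification of a discrete set.
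\end{question}

\begin{question}
In Section~\ref{linear}, the assumption $\kappa\geq\omega_2$ serves
only to find coordinates outside a set of cardinality $\omega_1$. How
many topological types of Eberlein compact convex sets of weight
$\omega_1$ satisfy (a) and (b)? Does Corollary~\ref{roots} hold for
$\kappa=\omega_1$?
\end{question}

\end{document}
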